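\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{On local freeness and Lefschetz theorems\\ for the S-fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Langer's theorem that strongly semistable reflexive
sheaves with vanishing Chern classes are numerically flat vector bundles, and of
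his Lefschetz type theorems for the S-fundamental group scheme in characteristic
$p$. The degree bounds in the latter are divided by $p$.
\end{abstract}

\section*{Introduction}

C. Simpson proved that on a complex projective manifold a semistable reflexive
sheaf whose $\ch_1$ and $\ch_2$ have degree zero is an extension of stable vector
bundles with vanishing Chern classes \cite[Theorem 2]{Si1}. A. Langer found the
analogue for strongly semistable sheaves in characteristic $p$ and identified
these sheaves with the numerically flat bundles
\cite[Theorem 4.1 and Proposition 5.1]{La}. The Tannaka dual of their category is
the S-fundamental group scheme $\pi_1^S(X,x)$. He then deduced Lefschetz type
theorems: for a smooth ample divisor $D\subset X$ satisfying explicit positivity
conditions, $\pi_1^S(D,x)\to\pi_1^S(X,x)$ is faithfully flat if $\dim X\ge2$ and
an isomorphism if $\dim X\ge3$ \cite[Theorems 10.2 and 10.4]{La}.

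Our aim is to prove this whole chain of results in a simpler way (see Theorems
\ref{main} and \ref{lefschetz}). No result of \cite{La} is assumed. We do not
discuss the variants for complex and for $W_2$-liftable varieties in
\cite[Section 11]{La}.

The original proof of local freeness is an induction on the dimension and the rank.
It rests on boundedness of semistable sheaves, on Bogomolov type inequalities from
\cite{La1} and on a restriction theorem for strongly stable sheaves. The later
proofs of M. Fulger and Langer \cite{FL} and of \cite{La3} also go by restriction
to hypersurfaces. We use only the fact that the Frobenius pull-backs of the sheaf
become globally generated after a fixed twist. Determinants of their sections then
define divisors of bounded degree, and at a point where the sheaf is not free
these divisors would have unbounded multiplicity.

We also prove the required boundedness. The simplest proof in the literature known
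to us is that of \cite{La2}, which establishes Bogomolov's inequality on $\PP^d$ by
changes of polarization and derives a restriction theorem from it. We replace both
steps by one computation with rank one sheaves on the blow-up of a point (Lemma
\ref{splitting}). It is modelled on the computation with a pencil in
\cite[Theorem 3.1]{La1}.

For the Lefschetz theorems we keep Langer's plan: extend a high Frobenius
pull-back and then descend by Cartier's theorem. As in \cite{La} (see also
\cite{BdJ} and \cite{Li}), we start from the fact that the $n$-th Frobenius
pull-back of a bundle on $D$ is defined on the thickened divisor $p^nD$. The
difference is that we stay on this divisor throughout. There the bundle is the
image of a matrix of bounded degree. For large $n$ the matrix lifts to $X$, and its
rank does not go up, because a minor of bounded degree that vanishes on $p^nD$ is
zero. This replaces the obstruction theory in families, the formal schemes and
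Grothendieck's effective Lefschetz condition used in \cite{La}. The same argument
extends subbundles, so no restriction theorem is needed here either. In the descent
step the connection is already given on $p^nD$. This removes the need for a
vanishing theorem for $H^2$ and divides the degree bounds by $p$. The recent
extension of Langer's isomorphism theorem to perfect fields by L. Li and N. Tian
\cite{LT} is stated with the original bounds.

\medskip

Section 1 lists the standard facts that we use. Section 2 contains the proof of
boundedness and Section 3 that of local freeness. In Section 4 we reprove the part
of Langer's vanishing theorems that we still need. In Section 5 we extend Frobenius
pull-backs from $D$ to $X$, and in Section 6 we descend them.

\subsection{Notation and conventions}

Throughout, $X$ is a smooth connected projective variety of dimension $d\ge1$ over
an algebraically closed field $k$ of characteristic $p>0$, and $H$ is an ample
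divisor on $X$. Unless another polarization is named, $\deg E=c_1(E)H^{d-1}$, and
(semi)stability refers to the slope $\mu=\deg/\rk$. The largest slope of a non-zero
subsheaf of $E$ is $\mu_{\max}(E)$. Factors of Jordan--H\"older filtrations are
torsion free. Chern classes are taken modulo numerical equivalence, and for $d=1$
conditions on $c_2$ or $\ch_2$ are void.

We write $F$ for the absolute Frobenius morphism, and we always put
$$q=p^n,\qquad E_n=(F^n)^*E\qquad(n\ge0).$$
The sheaf $E$ is \emph{strongly (semi)stable} if all $E_n$ are (semi)stable. Since
$F$ is finite and faithfully flat, $F^*$ is exact, commutes with duals, and
preserves torsion free and reflexive sheaves. We have $\ch_i(E_n)=q^i\ch_i(E)$.

\section{Preliminaries}

\subsection{Bounded families}\label{bdd}

Let $H$ be very ample. A family of coherent sheaves is bounded if and only if its
members are $m$-regular for a common $m$ and have finitely many Hilbert polynomials
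\cite[Lemma 1.7.6]{HL}. Given the first condition, the second one holds as soon as
$h^0(E(jH))$ is bounded for each $j$.

Let $E$ run through a bounded family of vector bundles. For a fixed coherent sheaf
$G$ the numbers $h^i(E\otimes G)$ are bounded. For an ample divisor $L$, Serre's
theorems and duality give a constant $c$, independent of $E$, such that for
$j\ge c$ the bundle $E(jL)$ is globally generated and has no higher cohomology,
and, if $d\ge2$, $H^1(E(-jL))=0$.

\subsection{Numerically flat bundles}\label{nef}

A vector bundle $E$ is \emph{nef} if $\cO_{\PP(E)}(1)$ is nef. Equivalently, for
every map $f:C\to X$ from a smooth projective curve, all quotient line bundles of
$f^*E$ have non-negative degree; the same then holds for all quotient bundles. It
is \emph{numerically flat} if $E$ and $E^*$ are nef. This property is preserved by
pull-backs and can be checked after a finite surjective pull-back.

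\subsection{Cartier descent}\label{cartier}

For every quasi-coherent sheaf $E$ on $X$, the sheaf $F^*E$ has a canonical
connection, for which the sections coming from $E$ are horizontal. Cartier's
theorem \cite[Theorem 5.1]{Ka} says that this gives an equivalence between
quasi-coherent sheaves and quasi-coherent sheaves with a connection whose curvature
and $p$-curvature vanish. We will also apply it to torsion sheaves.

\section{Boundedness of Frobenius pull-backs}

In this section we prove the following special case of Langer's boundedness theorem
\cite{La1}. A reader who is willing to quote that theorem, as is done in \cite{La},
can pass to Section 3.

\begin{Proposition}\label{bounded}
Let $E$ be a strongly semistable reflexive sheaf on $X$ with $\deg E=0$ and
$\ch_2(E)H^{d-2}\ge0$. Then the family $\{E_n\}_{n\ge0}$ is bounded.
\end{Proposition}

We need two lemmas about $\PP^d$, where we regard Chern classes as numbers. The
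\emph{splitting type} of a reflexive sheaf $V$ on $\PP^d$ is the sequence
$a_1\ge\dots\ge a_r$ such that $V$ restricts to $\bigoplus\cO(a_i)$ on a general
line.

\begin{Lemma}\label{splitting}
If $d\ge2$ and $\mu_{\max}(V)\le0$, then
$$a_1^2+\dots+a_{r-1}^2+(a_r-c_1(V))^2\le2c_2(V).$$
\end{Lemma}

\begin{proof}
Let $\sigma:Y\to\PP^d$ be the blow-up of a general point and let
$\rho:Y\to\PP^{d-1}$ be the projection from this point. The pull-backs $h$ and $l$
of the hyperplane classes by $\sigma$ and $\rho$ satisfy $h^2l^{d-2}=hl^{d-1}=1$
and $l^d=0$. As $V$ is free near the point, $\sigma^*V$ is torsion free with Chern
character $\sigma^*\ch(V)$.

On the generic fibre of $\rho$ the sheaf $\sigma^*V$ splits as
$\bigoplus\cO(a_i)$. Extend the partial sums $\bigoplus_{i\le j}\cO(a_i)$ to
saturated subsheaves $V^j\subset\sigma^*V$. Then $N^i=V^i/V^{i-1}$ is torsion free
of rank one, and $c_1(N^i)=a_ih+(e_i-a_i)l$ for some integer $e_i$. Outside the
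exceptional divisor, $V^j$ agrees with a subsheaf of $V$ of degree $e_1+\dots+e_j$.
So these sums are non-positive, and the last one is $c_1(V)$. Summation by parts
gives
$$\sum_ia_ie_i=a_rc_1(V)+\sum_{j<r}(a_j-a_{j+1})(e_1+\dots+e_j)\le a_rc_1(V).$$
Each $N^i$ is a line bundle tensored with the ideal of a subscheme of codimension
at least $2$, so $c_1(N^i)^2-2\ch_2(N^i)$ is an effective class. Since $l$ is nef,
we obtain
$$c_1(V)^2-2c_2(V)=\sum_i2\ch_2(N^i)l^{d-2}\le\sum_ic_1(N^i)^2l^{d-2}
=\sum_i(2a_ie_i-a_i^2).$$
The two displayed inequalities give the assertion.
\end{proof}

The second lemma is classical (see \cite{Ma}). Its proof is Mumford's argument from
\cite[Lecture 14]{Mu}.

\begin{Lemma}\label{regularity}
A family of reflexive sheaves $V$ on $\PP^d$ with finitely many splitting types and
with $c_2$ bounded from above is bounded. If $d\ge2$, there is $c$ such that
$H^1(V(j))=0$ for all members $V$ and all $j\le-c$.
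\end{Lemma}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. The restriction $V'$ of $V$ to a general
hyperplane is reflexive \cite[Corollary 1.1.14]{HL}, and by induction the lemma
holds for the sheaves $V'$. Choose $c$ such that all $V'$ are $c$-regular and such
that for $j\le-c$ we have $H^0(V'(j))=0$ and, if $d\ge3$, $H^1(V'(j))=0$. Consider
the sequences
$$0\to V(j-1)\to V(j)\to V'(j)\to0.$$
Descending induction on $j$ shows that $H^i(V(j))=0$ for $i\ge2$ and $j\ge c-i$.
As $V$ is reflexive, $H^0(V(j))=H^1(V(j))=0$ for $j\ll0$, so
$$h^i(V(j))\le\sum_{m\le j}h^i(V'(m))\qquad(i=0,1).$$
This bounds $h^0(V(j))$ for each $j$. If $d\ge3$, it also bounds $h^1(V(c))$ and
proves the second assertion. If $d=2$, then $h^1(V(c))=h^0(V(c))-\chi(V(c))$ is
bounded by the Riemann--Roch theorem.

For $j>c$ the map $H^1(V(j-1))\to H^1(V(j))$ is onto. If it is bijective, then
$H^0(V(j))\to H^0(V'(j))$ is onto. By regularity of $V'$ this persists for all
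larger $j$, so $H^1(V(j-1))\simeq H^1(V(j))\simeq\dots=0$. Thus $h^1(V(j))$
strictly decreases for $j\ge c$ until it reaches zero, and $V$ is
$(c+1+h^1(V(c)))$-regular. Hence the family is bounded. For $d=2$ its members are
locally free, and the second assertion follows from \ref{bdd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
On a curve, semistability and duality give $H^1(E_n(mH))=0$ when
$m\deg H>\deg K_X$, which suffices. For $d\ge2$ we use the projection method of
Simpson and Le Potier (cf.\ \cite{Si2} and \cite{La2}). We may take $H$ very ample.
Let $\pi:X\to\PP^d$ be a finite linear projection, let $\cA=\pi_*\cO_X$, and choose
$b$ such that the bundle $\cA(b)$ is globally generated.

Put $G=E\oplus E^*$ and $r=\rk G$. Then $G_n$ is reflexive and semistable, with
$c_1(G_n)=0$ and $\ch_2(G_n)=2q^2\ch_2(E)$. The sheaf $V=\pi_*G_n$ is reflexive. As
$\pi_*$ preserves Hilbert polynomials, the Riemann--Roch theorem on $X$ and on
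$\PP^d$ shows that $V$ has the same rank and degree as $\cA^{\oplus r}$, and that
$$\ch_2(V)-\ch_2(\cA^{\oplus r})=\ch_2(G_n)H^{d-2}\ge0.$$

Let $W\subset V$ be the maximal destabilizing subsheaf. The $\cA$-submodule that it
generates is $\pi_*G'$ for some $G'\subset G_n$, and it is a quotient of a direct
sum of copies of $W(-b)$. Again by Riemann--Roch,
$\deg\pi_*G'=\deg G'+\rk G'\cdot\deg\cA$. Since $\deg G'\le0$, we get
$$\mu(W)-b\le\mu(\pi_*G')\le\mu(\cA).$$
So after a twist independent of $n$ the sheaves $V$ have $\mu_{\max}\le0$, fixed
rank and degree, and $c_2$ bounded from above. By the two lemmas they form a
bounded family. Finally, $H^i(X,E_n(jH))$ is a direct summand of
$H^i(\PP^d,V(j))$, so $\{E_n\}$ is bounded by \ref{bdd}.
\end{proof}

\section{Local freeness and numerical flatness}

In this section we prove \cite[Theorem 4.1]{La} together with the comparison with
numerically flat bundles. It is convenient to assume only an inequality for
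$\ch_2$.

\begin{Theorem}\label{main}
Let $E$ be a strongly semistable torsion free sheaf of rank $r$ on $X$ with
$\ch_1(E)H^{d-1}=0$ and $\ch_2(E)H^{d-2}\ge0$. Suppose that $E$ is reflexive or
that $\chi(E(mH))=r\chi(\cO_X(mH))$ for all $m$. Then the following hold.
\begin{enumerate}
\item $E$ is a numerically flat vector bundle with vanishing Chern classes.
\item If $S\subset E$ is a saturated subsheaf of degree zero, then $S$ and $E/S$
are strongly semistable, numerically flat vector bundles with vanishing Chern
classes.
\item $E$ is a successive extension of stable, strongly semistable vector bundles
with vanishing Chern classes. For some $n$, $E_n$ is a successive extension of
strongly stable vector bundles with vanishing Chern classes.
\end{enumerate}
Conversely, a numerically flat bundle satisfies the hypotheses for every ample $H$.
\end{Theorem}

The main point is the next lemma. The use of the determinant recalls
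\cite[Lemma 1.20]{DPS}, and the final step, giving nefness, is the one in
\cite[Proposition 5.1]{La}.

\begin{Lemma}\label{det}
Let $Q$ be a torsion free sheaf of degree zero. Suppose that for some $m$ all the
sheaves $Q_n(mH)$ are globally generated. Then $Q$ is locally free and nef.
\end{Lemma}

\begin{proof}
Increasing $m$ and passing to a multiple of $H$, we may take $H$ very ample. Let
$s=\rk Q$ and write the image of $\bigwedge^sQ\to\det Q$ as $I\cdot\det Q$ for an
ideal sheaf $I$. Suppose that $I$ vanishes at a closed point $x$. Then the image of
$\bigwedge^sQ_n\to(\det Q)^q$ lies in $\mathfrak m_x^q\cdot(\det Q)^q$. Take $s$
sections of $Q_n(mH)$ that are independent at the generic point. Their wedge
product is a non-zero section of $(\det Q)^q(smH)$. Its divisor has degree $smH^d$
and multiplicity at least $q$ at $x$. The multiplicity of an effective cycle in a
projective space is at most its degree, so this is impossible for large $n$.

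Thus $I=\cO_X$, and near any point there are $s$ sections of $Q$ whose wedge
product generates $\det Q$. The resulting map $\cO^s\to Q\subset Q^{**}$ is an
isomorphism where $Q$ is locally free, hence outside a subset of codimension at
least $2$. As $\cO^s$ and $Q^{**}$ are reflexive, it is an isomorphism. So $Q$ is
locally free.

If $f:C\to X$ is a map from a smooth projective curve and $L$ is a quotient line
bundle of $f^*Q$, then $q\deg L+m\deg f^*H\ge0$ for all $n$. Hence $\deg L\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume first that $E$ is reflexive. Proposition \ref{bounded} applies to $E$
and to $E^*$, so both are locally free and nef by Lemma \ref{det}. Let $Z\subset X$
be a subvariety of dimension $i>0$. By Riemann--Roch, $\chi(E_n\otimes\cO_Z)$ is a
polynomial in $q$ in which $q^i$ has coefficient $\ch_i(E)\cdot Z$. Its values are
bounded, so $\ch_i(E)\cdot Z=0$. Hence the Chern classes of $E$ vanish.

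In the other case, $\ch_2(E^{**})-\ch_2(E)$ is effective, so the above applies to
$E^{**}$. Then $E$ and $E^{**}$ have the same Hilbert polynomial, and $E=E^{**}$.

(2) The sheaves $S$ and $Q=E/S$ are strongly semistable of degree zero. Since $Q_n$
is a quotient of $E_n$, Lemma \ref{det} shows that $Q$ is locally free, and then so
is $S$. As $\ch_2(S)+\ch_2(Q)=0$, part (1) applies to one of them. Then both have
$\ch_2=0$, and (1) applies to both.

(3) By (2), the Jordan--H\"older factors of every $E_n$ are strongly semistable
vector bundles with vanishing Chern classes. Among all Jordan--H\"older filtrations
of all $E_n$ take a longest one. Its factors are strongly stable, since otherwise
one of its Frobenius pull-backs could be refined.

Conversely, let $E$ be numerically flat. Then $c_1(E)$ has degree zero on every
curve. A torsion free quotient of $E_n$ has non-negative degree, as one sees on a
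general complete intersection curve, so $E$ is strongly semistable. The class $\xi$
of $\cO_{\PP(E)}(1)$ is nef, and intersection numbers of nef divisors are
non-negative. Therefore
$$\ch_2(E)H^{d-2}=(c_1(E)^2-c_2(E))H^{d-2}=\xi^{r+1}H^{d-2}\ge0.\qedhere$$
\end{proof}

\begin{Corollary}\label{category}
If $E$ is numerically flat, then $\{E_n\}$ is bounded. Numerically flat bundles are
closed under tensor products, exterior powers, kernels and cokernels.
\end{Corollary}

\begin{proof}
The first assertion follows from the converse part of the theorem and Proposition
\ref{bounded}. Lemma \ref{det} then applies to tensor products, exterior powers and
their duals. For a map of numerically flat bundles, semistability shows that the
kernel, the image and the saturation of the image have degree zero. By Theorem
\ref{main}(2) they are numerically flat bundles. An inclusion of bundles of equal
rank and degree is an equality, so the image is saturated, and the cokernel is
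numerically flat as well.
\end{proof}

Thus numerically flat bundles, with the fibre functor at a point $x\in X(k)$, form
a neutral Tannakian category. Its group scheme is $\pi_1^S(X,x)$.

\section{Vanishing theorems for $H^0$ and $H^1$}

In this section $d\ge2$ and $G$ is any numerically flat bundle on $X$. The arguments
are those of \cite[Theorem 9.1 and Corollary 9.3]{La}; the first one goes back to
Szpiro \cite{Sz}.

\begin{Proposition}\label{van1}
Let $L$ be an ample divisor with $pLH^{d-1}>\mu_{\max}(\Omega_X)$. Then
$H^0(G\otimes\Omega_X(-qL))=0$ for all $n\ge1$, and $H^1(G(-L))=0$.
\end{Proposition}

\begin{proof}
The first group is $\Hom(G^*(qL),\Omega_X)$, and $G^*(qL)$ is semistable of slope
greater than $\mu_{\max}(\Omega_X)$. The differential embeds $F_*\cO_X/\cO_X$ into
$F_*\Omega_X$. So, by the projection formula, the kernel of
$H^1(G(-L))\to H^1(G_1(-pL))$ is a subquotient of
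$H^0(G_1\otimes\Omega_X(-pL))=0$. Iterating, we embed $H^1(G(-L))$ into
$H^1(G_n(-qL))$. This group is zero for large $n$ because $\{G_n\}$ is bounded.
\end{proof}

\begin{Proposition}\label{van2}
Let $D$ be an ample divisor and let $\alpha\ge0$ be an integer. Suppose that
$T_X(\alpha H)$ is globally generated, that $pD-\alpha H$ is ample, and that
\begin{equation}\label{bound}
DH^{d-1}>\max\left(\alpha H^d,\ \frac{(d+1)\alpha H^d-K_XH^{d-1}}{p}\right).
\tag{$*$}
\end{equation}
Then $\mu_{\max}(\Omega_X)\le\alpha H^d$, and for all $n\ge1$
$$H^0(G\otimes\Omega_X^2(-qD))=H^0(G\otimes(F^*\Omega_X)(-qD))
=H^1(G\otimes\Omega_X(-qD))=0.$$
\end{Proposition}

\begin{proof}
Dualizing generators of $T_X(\alpha H)$ gives an exact sequence of bundles
$$0\to\Omega_X\to\cO_X(\alpha H)^N\to R\to0.$$
Hence $\mu_{\max}(\Omega_X)\le\alpha H^d$. Moreover, $\Omega_X^2$ and $F^*\Omega_X$
embed into direct sums of copies of $\cO_X(2\alpha H)$ and $\cO_X(p\alpha H)$,
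respectively. As $qDH^{d-1}>p\alpha H^d\ge2\alpha H^d$, the two groups $H^0$ vanish
by semistability of $G$.

The divisor $L=qD-\alpha H$ is ample and $LH^{d-1}>\alpha H^d$, so
$H^1(G(\alpha H-qD))=0$ by Proposition \ref{van1}. The bundle $R(-\alpha H)$ is
globally generated, so its subsheaves have degree at most
$\deg R(-\alpha H)=d\alpha H^d-K_XH^{d-1}$, and this number is non-negative. Thus
$$\mu_{\max}(R)\le(d+1)\alpha H^d-K_XH^{d-1}<qDH^{d-1},$$
and $H^0(G\otimes R(-qD))=0$. The above sequence, tensored with $G(-qD)$, now gives
the vanishing of $H^1$.
\end{proof}

\section{Extension from Frobenius neighbourhoods}

From now on $d\ge2$ and $D\subset X$ is a smooth ample effective divisor. In
particular, $D$ is connected. We write $E(j)$ for $E(jD)$. In this section no
condition on the degree of $D$ is needed.

Let $M$ be a vector bundle of rank $s>0$ on $D$, and let $M_n=(F_D^n)^*M$. Viewing
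$M$ as a sheaf on $X$, we can also form
$$\tM_n=(F_X^n)^*M.$$
The preimage of $D$ under $F_X^n$ is the divisor $qD$. So $\tM_n$ is a vector
bundle of rank $s$ on $qD$, and its restriction to $D$ is $M_n$. If $M$ is a
subbundle of $E|_D$ for a bundle $E$ on $X$, then $\tM_n$ is a subbundle of
$E_n|_{qD}$.

\begin{Theorem}\label{extension}
Let $M$ be a numerically flat bundle on $D$.
\begin{enumerate}
\item[(a)] Suppose that $M$ is a subbundle of $E|_D$, where $E$ is numerically flat
on $X$. Then for large $n$ there is a numerically flat subbundle $S\subset E_n$
with $S|_{qD}=\tM_n$.
\item[(b)] Suppose that $d\ge3$. Then for large $n$ there is a numerically flat
bundle $S$ on $X$ with $S|_{qD}\simeq\tM_n$.
\end{enumerate}
\end{Theorem}

We first produce sections. The following lemma is a uniform version, at finite
level, of the global generation step in the Grothendieck--Lefschetz theory
(cf.\ \cite[Chapter IV, \S1]{Ha}).

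\begin{Lemma}\label{generation}
In both cases there are $m_0$ and $n_0$ such that $\tM_n(m)$ is globally generated
for all $m\ge m_0$ and $n\ge n_0$.
\end{Lemma}

\begin{proof}
By Corollary \ref{category} and \ref{bdd}, we can choose $c>0$ such that for all
$n$ and all $j\ge c$ the bundle $M_n(j)$ is globally generated, $H^1(D,M_n(j))=0$,
and
$$H^1(X,E_n(-j))=0\ \text{ in case (a)},\qquad
H^1(D,M_n(-j))=0\ \text{ in case (b)}.$$
For $-c\le j\le q-c$ let $T^j$ be the restriction of $\tM_n(j)$ to $(j+c)D$. Then
$T^{-c}=0$, and multiplication by the equation of $D$ gives exact sequences
$$0\to T^{j-1}\to T^j\to M_n(j)\to0.$$
Hence $h^1(T^c)\le\sum_{-c<j\le c}h^1(M_n(j))\le b$ for an integer $b$ independent
of $n$. Let $q>2c+b$. The $b+1$ maps $H^1(T^{j-1})\to H^1(T^j)$ with
$c<j\le c+b+1$ are onto, so one of them is bijective. For this $j$ the map
$H^0(T^j)\to H^0(M_n(j))$ is onto.

We claim that every section of $T^j$ lifts to $\tM_n(j)$. The kernel of
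$\tM_n(j)\to T^j$ has a filtration with quotients $M_n(-i)$, where $i\ge c$. In
case (b) these have no $H^1$, which proves the claim. In case (a), a section of
$T^j\subset E_n(j)|_{(j+c)D}$ lifts to a section $u$ of $E_n(j)$, since
$H^1(X,E_n(-c))=0$. Let $Q=E|_D/M$, which is numerically flat. The image of $u$ in
$\widetilde Q_n(j)$ vanishes on $(j+c)D$. It is therefore zero, because
$H^0(D,Q_n(-i))=0$ for $i\ge c$. So $u|_{qD}$ is a section of $\tM_n(j)$, as
claimed.

Thus $H^0(\tM_n(j))\to H^0(M_n(j))$ is onto, and $\tM_n(j)$ is globally generated
by Nakayama's lemma. Although $j$ depends on $n$, it is at most $c+b+1$. Since
$\cO_X(i)$ is globally generated for all large $i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Fix a large $m>0$. For every large $n$ there is a map of bundles on $qD$
$$\varphi:\ \cO_X(-m)^a|_{qD}\twoheadrightarrow\tM_n\hookrightarrow W|_{qD},$$
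in which the second arrow is the inclusion of a subbundle. The surjection is given
by the lemma. In case (a) we take $W=E_n$. In case (b) we apply the lemma to $M^*$
and dualize, so that $W$ is a direct sum of copies of $\cO_X(m)$.

For large $n$ we have $H^1(X,W(m-q))=0$, so $\varphi$ lifts to a map
$\Phi:\cO_X(-m)^a\to W$ on $X$. The map $\bigwedge^{s+1}\Phi$ vanishes on $qD$, so
its components are sections of
$$\textstyle(\bigwedge^{s+1}W)((s+1)m-q).$$
If $q>2(s+1)m$, this is a negative twist of a numerically flat bundle, and it has
no sections. Hence $\bigwedge^{s+1}\Phi=0$. As $\Phi$ has rank $s$ at every point
of $D$, its image is a subbundle of $W$ near $D$, with restriction $\tM_n$ to $qD$.

Let $S$ be the saturation of the image of $\Phi$ in $W$. It is reflexive, it is
locally free near $D$, and $S|_{qD}=\tM_n$. We now use $D$ as the polarization of
$X$. The bundle $S|_D=M_n$ has vanishing Chern classes, so $c_1(S)D^{d-1}=0$. In
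case (a) we conclude by Theorem \ref{main}(2).

In case (b) we also have $\ch_2(S)D^{d-2}=0$, because $d\ge3$. If $S'\subset S_i$
is a saturated subsheaf of a Frobenius pull-back of $S$, then $S'|_D$ embeds into
the semistable bundle $S_i|_D=M_{n+i}$, so $c_1(S')D^{d-1}\le0$. Hence $S$ is
strongly $D$-semistable, and we conclude by Theorem \ref{main}(1).
\end{proof}

\section{Lefschetz type theorems}

It remains to lower $n$ to zero in Theorem \ref{extension}. This is the only place
where the degree of $D$ matters.

\begin{Theorem}\label{lefschetz}
Let $D\subset X$ be a smooth ample effective divisor and let $x\in D(k)$.
\begin{enumerate}
\item If $d\ge2$ and $pDH^{d-1}>\mu_{\max}(\Omega_X)$, then
$\pi_1^S(D,x)\to\pi_1^S(X,x)$ is faithfully flat.
\item Let $d\ge3$ and let $\alpha\ge0$ be an integer such that $T_X(\alpha H)$ is
globally generated, $pD-\alpha H$ is ample and \eqref{bound} holds. Then
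$\pi_1^S(D,x)\to\pi_1^S(X,x)$ is an isomorphism.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) A homomorphism of affine group schemes is faithfully flat if the restriction
functor on finite dimensional representations is fully faithful and every subobject
of a restriction is the restriction of a subobject
\cite[Proposition 2.21(a)]{DM}. For numerically flat $E$ and $E'$, the bundle
$G=E^*\otimes E'$ satisfies $H^0(G(-D))=0$ by semistability and $H^1(G(-D))=0$ by
Proposition \ref{van1}. So restriction to $D$ is fully faithful.

Let $M\subset E|_D$ be a numerically flat subbundle. By Theorem \ref{extension}(a)
there is a least $n$ for which some numerically flat subbundle $S\subset E_n$
satisfies $S|_{qD}=\tM_n$. Suppose that $n\ge1$. The canonical connection on
$E_n=F^*E_{n-1}$ induces the canonical connection on
$E_n|_{qD}=F^*(E_{n-1}|_{p^{n-1}D})$, which preserves $\tM_n=F^*\tM_{n-1}$. So the
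induced $\cO_X$-linear map $S\to(E_n/S)\otimes\Omega_X$ vanishes on $qD$. By
Proposition \ref{van1}, applied to $G=S^*\otimes(E_n/S)$, it is zero. By Cartier's
theorem, $S=F^*S'$ for a subsheaf $S'\subset E_{n-1}$. Since $F$ is finite and
faithfully flat, $S'$ is a numerically flat subbundle with
$S'|_{p^{n-1}D}=\tM_{n-1}$. This contradicts the choice of $n$. Hence $n=0$, as
required.

(2) Here $\mu_{\max}(\Omega_X)\le\alpha H^d<DH^{d-1}$, so restriction is fully
faithful by (1). We must show that every numerically flat bundle $M$ on $D$ is a
restriction. By Theorem \ref{extension}(b) there is a least $n$ for which some
numerically flat bundle $S$ on $X$ satisfies $S|_{qD}\simeq\tM_n$. Suppose that
$n\ge1$, and put $G=S^*\otimes S$.

The $\cO_X$-module $S|_{qD}\simeq F^*\tM_{n-1}$ has its canonical connection
$$\nabla_0:S|_{qD}\to S|_{qD}\otimes\Omega_X.$$
A local equation $t$ of $D$ satisfies $d(t^q)=0$, so every local connection on $S$
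induces one on $S|_{qD}$. Locally we can lift $\nabla_0$ to $S$, by lifting its
matrix in a basis of $S$. Two lifts differ by a section of
$G\otimes\Omega_X(-qD)$. By Proposition \ref{van2} this sheaf has no $H^1$, so
there is a global lift $\nabla$. The curvature and the $p$-curvature of $\nabla$
vanish on $qD$, since those of $\nabla_0$ are zero. So they are sections of
$G\otimes\Omega_X^2(-qD)$ and $G\otimes(F^*\Omega_X)(-qD)$, and both vanish by the
same proposition.

By Cartier's theorem, the horizontal surjection $S\to F^*\tM_{n-1}$ is the
pull-back of a map $S'\to\tM_{n-1}$, where $S=F^*S'$. As before, $S'$ is a
numerically flat bundle. The induced map $S'|_{p^{n-1}D}\to\tM_{n-1}$ is an
isomorphism, because its pull-back by $F$ is one. This contradicts the choice of
$n$. Hence $n=0$ and $S|_D\simeq M$.
\end{proof}

\begin{Remark}
Theorem \ref{lefschetz} contains \cite[Theorems 10.2 and 10.4]{La}. The first of
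these assumes $DH^{d-1}>\mu_{\max}(\Omega_X)$, which implies the inequality in (1)
because $DH^{d-1}>0$. The second assumes that $T_X(\alpha H)$ is globally
generated, that $D-\alpha H$ is ample and that
$$DH^{d-1}>\max\left(p\alpha H^d,\ (d+1)\alpha H^d-K_XH^{d-1}\right).$$
Then $pD-\alpha H$ is ample, and the right hand side is $p$ times the non-negative
right hand side of \eqref{bound}.
\end{Remark}

\end{document}
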